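\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\newcommand{\claim}[2]{\smallskip\noindent\texttt{Claim #1} -- {\itshape #2.}\par\noindent}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Three differentials and the $\partial\overline{\partial}$-Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of D.~Angella and A.~Tomassini's Fr\"olicher-type
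inequality for the Bott-Chern and Aeppli cohomologies, and of their numerical
characterization of the $\del\delbar$-Lemma. It uses one three-term exact
sequence and three conjugates of the exterior differential whose sum is zero.
\end{abstract}

\maketitle

\section*{Introduction}

Many cohomological properties of compact K\"ahler manifolds, among them the Hodge
decomposition and formality, depend on the metric only through the
\emph{$\del\delbar$-Lemma}, as P.~Deligne, Ph.~A. Griffiths, J.~Morgan, and
D.~P. Sullivan showed in \cite{dgms}. This property refers to the complex
structure alone, and some non-K\"ahler manifolds have it too. One would
therefore like to recognize it from numerical invariants.

For a compact complex manifold $X$, A.~Fr\"olicher's inequality
\cite[Theorem 2]{frolicher} bounds the Betti numbers by sums of Hodge numbers,
but its equality case is strictly weaker than the $\del\delbar$-Lemma. Finer
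invariants come from the \emph{Bott-Chern cohomology}, \cite{bott-chern}, and the
\emph{Aeppli cohomology}, \cite{aeppli}, which are linked to the other
cohomologies of $X$ by the natural maps
$$
\xymatrix@R=16pt{
 & H^{\bullet,\bullet}_{BC}(X) \ar[d]\ar[ld]\ar[rd] & \\
 H^{\bullet,\bullet}_{\del}(X) \ar[rd] & H^{\bullet}_{dR}(X;\C) \ar[d] &
 H^{\bullet,\bullet}_{\delbar}(X) \ar[ld] \\
 & H^{\bullet,\bullet}_{A}(X) &
}
$$
We write $h^{p,q}_\sharp$ for the dimension of $H^{p,q}_\sharp(X)$, $h^k_\sharp$
for $\sum_{p+q=k}h^{p,q}_\sharp$, and $b_k$ for the Betti numbers.

\medskip

The purpose of this note is to give a simpler proof of the following result of
D.~Angella and A.~Tomassini, \cite[Theorem A, Theorem B]{at13}, which is the
first main theorem of the thesis \cite{angella-thesis}.

\smallskip
\noindent{\bfseries Theorem (see Theorem \ref{thm:inequality} and Theorem \ref{thm:equality}).}
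{\itshape On every compact complex manifold $X$, and for all $p,q,k\in\N$,
$$ h^{p,q}_{BC}+h^{p,q}_{A} \;\geq\; h^{p,q}_{\del}+h^{p,q}_{\delbar}
\qquad\text{and}\qquad h^k_{BC}+h^k_A \;\geq\; 2\,b_k \;. $$
Moreover, $X$ satisfies the $\del\delbar$-Lemma if and only if
$h^k_{BC}+h^k_A=2\,b_k$ for all $k\in\N$.}
\smallskip

As in \cite[Corollary 2.7]{at13}, it follows that the $\del\delbar$-Lemma
persists under small deformations, see Corollary \ref{cor:stability}.

\medskip

The proof in \cite{at13, angella-thesis} compares two five-term exact sequences of
J.~Varouchas, \cite{varouchas}, by means of complex conjugation, and then applies
Fr\"olicher's inequality. For the equality case, it corrects de Rham
representatives one bidegree at a time, and concludes by the duality between the
Bott-Chern and Aeppli cohomologies and by results of \cite{dgms}. The same authors
gave an algebraic version for bounded double complexes in \cite{at15}, and K.~Chan
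and Y.-H. Suen treated generalized complex manifolds in \cite{chan-suen}, again
starting from Varouchas' sequences. A different proof, sketched by D.~Angella in
\cite{angella-survey} and carried out by J.~Stelzig in \cite{stelzig}, counts the
contribution of each indecomposable summand of the double complex of forms. The
count is short, but it rests on the theorem that every bounded double complex is a
direct sum of squares and zigzags, \cite{stelzig, khovanov-qi}.

Our proof uses no spectral sequence, duality, or decomposition theorem. Its only
outside input is that the Bott-Chern and Aeppli numbers are finite. It has two
steps. First, for any two independent linear combinations $D$, $D'$ of $\del$ and
$\delbar$, the sequence
$$ H^k_{BC}(X) \longrightarrow H^k_D(X)\oplus H^k_{D'}(X) \longrightarrow H^k_A(X) $$
is exact, and this gives both inequalities. Second, we take three such
combinations $d_0=d$, $d_1$, $d_2$, each conjugate to $d$, with
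$$ d_0+d_1+d_2 \;=\; 0 \;. $$
The single equality $h^k_{BC}+h^k_A=2\,b_k$ makes the sequence short exact for
\emph{all three} pairs $(d_i,d_j)$, and the $\del\delbar$-Lemma then follows in two
lines.

The ingredients of the first step have close precedents. The inequality for an
arbitrary pair of anti-commuting differentials is \cite[Theorem 1]{at15}. For
$(D,D')=(\del,\delbar)$, the kernel and the cokernel at the two ends of the
sequence are Varouchas' spaces $A^{\bullet,\bullet}$ and $F^{\bullet,\bullet}$,
which already measure the defect of the inequality in \cite{at13}. For
$(D,D')=(d,d^c)$, the sequence is a variant of the long exact sequence of
J.~Stelzig and S.~O. Wilson, \cite[\S2.1]{stelzig-wilson}; theirs has the same
middle term but different outer terms, and its splitting into short exact sequences
characterizes a weaker property, the $dd^c+3$-condition. Conjugating $d$ by a
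rescaling of the bidegrees is the classical construction of $d^c$. It also
underlies D.~Popovici's operators $d_h=h\del+\delbar$, see \cite[\S1.2]{popovici},
pairs of which were used by H.~Bellitir and D.~Popovici to define Bott-Chern and
Aeppli groups, \cite[\S4.3]{bellitir-popovici}. What is new, as far as we know,
is the treatment of the equality case by three differentials at once.

\medskip

Section \ref{sec:preliminaries} fixes the notation. In Section \ref{sec:main} we
prove the exact sequence, \S\ref{subsec:sequence}, the inequalities,
\S\ref{subsec:inequality}, and the characterization of the $\del\delbar$-Lemma,
\S\ref{subsec:equality}.

\setcounter{section}{-1}
\section{Preliminaries on the cohomologies of complex manifolds}\label{sec:preliminaries}

Throughout, $X$ is a compact complex manifold, and all forms are smooth and
complex-valued. The exterior differential is $d=\del+\delbar$, and
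$\del^2=\delbar^2=\del\delbar+\delbar\del=0$. The Bott-Chern and Aeppli
cohomologies are
$$ H_{BC}(X) \;:=\; \frac{\ker\del\cap\ker\delbar}{\im\del\delbar}
\qquad\text{and}\qquad
H_{A}(X) \;:=\; \frac{\ker\del\delbar}{\im\del+\im\delbar} \;. $$
They are bi-graded, and an upper index $k$ denotes the part of total degree $k$.
Both are finite-dimensional, see M.~Schweitzer's
\cite[Corollaire 2.3, \S2.c]{schweitzer}.

Any operator $D=a\del+b\delbar$, with $a,b\in\C$, raises the degree by one and has
square zero. We denote its cohomology in degree $k$ by $H^k_D(X)$, and the
dimension of this space by $h^k_D$. In particular, $h^k_d=b_k$.

\begin{defi}[\cite{dgms}]
The manifold $X$ \emph{satisfies the $\del\delbar$-Lemma} if
$$ \ker\del\cap\ker\delbar\cap\im d \;=\; \im\del\delbar \;. $$
\end{defi}

The inclusion $\supseteq$ always holds, because $\del\delbar=d\delbar$. Both sides
are graded by total degree, so the condition can be checked degree by degree.

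\section{Bott-Chern numbers and the $\partial\overline{\partial}$-Lemma}\label{sec:main}

\subsection{A three-term exact sequence}\label{subsec:sequence}

We call $D=a\del+b\delbar$ and $D'=a'\del+b'\delbar$ \emph{independent} if
$ab'-a'b\neq0$. In that case $\del$ and $\delbar$ are linear combinations of $D$
and $D'$, and $DD'=-D'D=(ab'-a'b)\,\del\delbar$. Therefore
\begin{equation}\label{eq:basis}
\begin{aligned}
\ker D\cap\ker D' &\;=\; \ker\del\cap\ker\delbar \;, &\qquad \im DD' &\;=\; \im\del\delbar \;,\\
\im D+\im D' &\;=\; \im\del+\im\delbar \;, &\qquad \ker DD' &\;=\; \ker\del\delbar \;.
\end{aligned}
\end{equation}
So any independent pair defines the same Bott-Chern and Aeppli cohomologies as
$(\del,\delbar)$.

\begin{lem}\label{lem:sequence}
Let $D$ and $D'$ be independent, and let $k\in\N$. The sequence
\begin{equation}\label{eq:sequence}
H^k_{BC}(X) \stackrel{\iota}{\longrightarrow} H^k_D(X)\oplus H^k_{D'}(X)
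\stackrel{\pi}{\longrightarrow} H^k_A(X) \;,
\end{equation}
where $\iota[\gamma]:=([\gamma],[\gamma])$ and
$\pi([\alpha],[\beta]):=[\alpha-\beta]$, is exact. Consequently
$$ h^k_{BC}+h^k_A \;\geq\; h^k_D+h^k_{D'} \;, $$
with equality if and only if both of the following hold in degree $k$:
\begin{align}
\im D\cap\im D' &\;=\; \im\del\delbar \;, \tag{I}\label{eq:I}\\
\ker D+\ker D' &\;=\; \ker\del\delbar \;. \tag{S}\label{eq:S}
\end{align}
\end{lem}

\begin{proof}
By \eqref{eq:basis}, the maps are well defined, and clearly $\pi\iota=0$. If
$\pi([\alpha],[\beta])=0$, write $\alpha-\beta=D\xi+D'\eta$. The form
$$ \gamma \;:=\; \alpha-D\xi \;=\; \beta+D'\eta $$
is both $D$-closed and $D'$-closed, and $\iota[\gamma]=([\alpha],[\beta])$. This
proves exactness.

Hence $h^k_D+h^k_{D'}=\rk\iota+\rk\pi\leq h^k_{BC}+h^k_A$, with equality if and
only if $\iota$ is injective and $\pi$ is surjective. These two conditions are
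\eqref{eq:I} and \eqref{eq:S}, because, in degree $k$,
\[ \ker\iota \;=\; \frac{\im D\cap\im D'}{\im\del\delbar}
\qquad\text{and}\qquad
\im\pi \;=\; \frac{\ker D+\ker D'}{\im\del+\im\delbar} \;. \qedhere \]
\end{proof}

\subsection{The Fr\"olicher-type inequalities}\label{subsec:inequality}

Let $\zeta$ be a primitive cube root of unity, and set
$$ d_j \;:=\; \zeta^{j}\,\del+\zeta^{-j}\,\delbar \qquad\text{for } j\in\{0,1,2\} \;. $$
Then $d_0=d$. Any two of these operators are independent, since
$\zeta^{i-j}\neq\zeta^{j-i}$ for $i\neq j$. From $1+\zeta+\zeta^2=0$ we get
\begin{equation}\label{eq:sum}
d_0+d_1+d_2 \;=\; 0 \;.
\end{equation}
Let $R$ be the automorphism that multiplies $(p,q)$-forms by $\zeta^{p-q}$. Then
$R\,\del\,R^{-1}=\zeta\,\del$ and $R\,\delbar\,R^{-1}=\zeta^{-1}\,\delbar$, so
$d_j=R^j\,d\,R^{-j}$. Therefore, for every $k\in\N$,
\begin{equation}\label{eq:betti}
h^k_{d_0} \;=\; h^k_{d_1} \;=\; h^k_{d_2} \;=\; b_k \;.
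\end{equation}

\begin{thm}[{\cite[Theorem A]{at13}}]\label{thm:inequality}
On a compact complex manifold, for all $p,q,k\in\N$,
$$ h^{p,q}_{BC}+h^{p,q}_{A} \;\geq\; h^{p,q}_{\del}+h^{p,q}_{\delbar}
\qquad\text{and}\qquad h^k_{BC}+h^k_A \;\geq\; 2\,b_k \;. $$
\end{thm}

\begin{proof}
For the pair $(\del,\delbar)$, the spaces in \eqref{eq:sequence} are bi-graded and
the maps preserve the bidegree. So the sequence is exact in each bidegree, which
gives the first inequality. The second is Lemma \ref{lem:sequence} for the pair
$(d_0,d_1)$, together with \eqref{eq:betti}.
\end{proof}

\subsection{The equality case and the $\partial\overline{\partial}$-Lemma}\label{subsec:equality}

\begin{thm}[{\cite[Theorem B]{at13}}]\label{thm:equality}
A compact complex manifold satisfies the $\del\delbar$-Lemma if and only if
$h^k_{BC}+h^k_A=2\,b_k$ for all $k\in\N$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:sequence} and \eqref{eq:betti}, for \emph{each} pair
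$(d_i,d_j)$ with $i\neq j$, the equality $h^k_{BC}+h^k_A=2\,b_k$ is equivalent to
\eqref{eq:I} and \eqref{eq:S} holding for that pair in degree $k$. It remains to
prove two claims, of which the first is standard, compare \cite[Lemma 5.15]{dgms}.

\claim{1}{The $\del\delbar$-Lemma implies \eqref{eq:I} and \eqref{eq:S} for the pair $(d,d_1)$}
By \eqref{eq:basis}, the $\del\delbar$-Lemma reads $\ker d_1\cap\im d=\im d\,d_1$.
Since $\im d_1\subseteq\ker d_1$, this gives \eqref{eq:I}. If
$\del\delbar\alpha=0$, then $d\alpha\in\ker d_1\cap\im d$, so $d\alpha=d\,d_1\eta$
for some $\eta$. Thus $\alpha=(\alpha-d_1\eta)+d_1\eta\in\ker d+\ker d_1$, which
gives \eqref{eq:S}.

\claim{2}{If \eqref{eq:I} and \eqref{eq:S} hold for all three pairs, then the $\del\delbar$-Lemma holds}
Let $d\alpha\in\ker\del\cap\ker\delbar$. Then $\del\delbar\alpha=\del\,d\alpha=0$.
By \eqref{eq:S} for $(d_1,d_2)$, we can write $\alpha=\alpha_1+\alpha_2$ with
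$d_1\alpha_1=0$ and $d_2\alpha_2=0$. By \eqref{eq:sum}, and by \eqref{eq:I} for
$(d,d_2)$ and for $(d,d_1)$,
\begin{align*}
d\alpha_1 \;=\; -d_2\alpha_1 &\;\in\; \im d\cap\im d_2 \;=\; \im\del\delbar \;,\\
d\alpha_2 \;=\; -d_1\alpha_2 &\;\in\; \im d\cap\im d_1 \;=\; \im\del\delbar \;.
\end{align*}
Adding the two, $d\alpha\in\im\del\delbar$.
\end{proof}

\begin{rem}
The proof is local in the degree. Set $\Delta^k:=h^k_{BC}+h^k_A-2\,b_k$.
\texttt{Claim 2} shows that $\Delta^{k-1}=\Delta^k=0$ implies the
$\del\delbar$-Lemma for $k$-forms. \texttt{Claim 1} shows that the
$\del\delbar$-Lemma for $k$-forms and $(k+1)$-forms implies $\Delta^k=0$.

The vanishing of $\Delta^k$ alone does not suffice in the first statement. The
deformations of the Iwasawa manifold in class \emph{(iii.b)} have $\Delta^1=2$ and
$\Delta^2=0$, by the tables in \cite{angella-thesis}. The $\del\delbar$-Lemma
always holds for $1$-forms, since pluri-harmonic functions on a compact manifold
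are locally constant. As $\Delta^1\neq0$, it must fail for $2$-forms on these
deformations.
\end{rem}

\begin{rem}
The proofs of Theorem \ref{thm:inequality} and Theorem \ref{thm:equality} apply
without change to any double complex of $\C$-vector spaces, bounded or not, whose
Bott-Chern and Aeppli cohomologies are finite-dimensional in each total degree.
Here the total complex is formed with direct sums.

In this generality, \eqref{eq:I} and \eqref{eq:S} for one arbitrary pair do not
imply the $\del\delbar$-Lemma. For instance, they hold for the pair
$(\del,\delbar)$ on the complex with basis $\{x,\,\del x\}$ and $\delbar=0$, where
$dx$ is $\del$-closed and $\delbar$-closed but not $\del\delbar$-exact. The role of
\eqref{eq:betti} is to pass these conditions from one pair $(d_i,d_j)$ to the
other two.
\end{rem}

We close with the usual application, \cite[Corollary 2.7]{at13}; for an earlier
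proof by other means, see \cite[Theorem 5.12]{wu}.

\begin{cor}\label{cor:stability}
Let $\{X_t\}_{t\in B}$ be a complex-analytic family of compact complex manifolds.
The set of $t\in B$ for which $X_t$ satisfies the $\del\delbar$-Lemma is open.
\end{cor}

\begin{proof}
The Bott-Chern and Aeppli numbers of $X_t$ are upper-semi-continuous in $t$,
\cite[Lemme 3.2, \S2.c]{schweitzer}, and the Betti numbers are locally constant by
Ehresmann's theorem. By Theorem \ref{thm:inequality} and Theorem
\ref{thm:equality}, the set in question is $\{t : \sum_k\Delta^k(X_t)<1\}$, which
is therefore open.
\end{proof}

\end{document}
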